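\documentclass[11pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\DDT}{{\rm DDT}}

\begin{document}

\title{A short proof of the differential spectrum of a Niho type power function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:}
Let $F(x)=x^{s(2^m-1)+1}$ over $\F_{2^{2m}}$, where $s$ is the inverse of $2^k+1$ modulo $2^m+1$, and let $e=\gcd(k,m)$. Li, Xie, Xu, Yu and Zeng recently found the differential spectrum of $F$ and showed that its local differential uniformity is $2^e$ or $2^{2e}-2^e$. We prove their result by a single change of basis. In coordinates adapted to one solution $x\notin\F_{2^m}$ of the differential equation, the equation becomes a binomial one. The number of its solutions depends only on whether $1+1/x$ is a $(2^k+1)$-th power, and the spectrum follows by counting such powers. The proof is self-contained and uses neither Walsh transforms nor results on the roots of projective polynomials.
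\end{quote}

\section{Introduction}

How well an S-box $F:\F_{2^n}\to\F_{2^n}$ withstands the differential attack of Biham and Shamir \cite{BS} is governed by the numbers
\[\DDT_F(a,b)=\#\{x\in\F_{2^n}:F(x+a)+F(x)=b\}.\]
Their maximum over $a\ne0$ is Nyberg's differential uniformity \cite{Nyberg}, and their distribution is the differential spectrum \cite{BCC}. For a power function, rescaling $x$ reduces everything to the row $a=1$. The entries at $b=0$ and $b=1$ can be much larger than the rest of this row. Following \cite{BCC1,BP}, one therefore calls a power function \emph{locally differentially $\delta$-uniform} if $\delta$ is the largest value of $\DDT_F(1,b)$ with $b\notin\F_2$, and \emph{locally-APN} if $\delta=2$.

This paper concerns the Niho type power functions
\begin{equation}\label{eq.F}
F(x)=x^{s(2^m-1)+1},\qquad s\equiv(2^k+1)^{-1}\pmod{2^m+1},
\end{equation}
over $\F_{2^{2m}}$, where $\gcd(2^k+1,2^m+1)=1$. Put $e=\gcd(k,m)$. Xie, Mesnager, Li, He and Zeng \cite{XMLHZ} proved that $F$ is locally-APN when $e=1$. For $k=m/2$ the function is equivalent to $x^{2^{3k}+2^{2k}+2^k-1}$, whose spectrum is computed in \cite{LWZT,QSL}. The general case was settled by Li, Xie, Xu, Yu and Zeng \cite[Theorems 3 and 4]{LXXYZ}. Table \ref{tab} lists these results.

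\begin{table}[!htb]\footnotesize
\caption{Known differential spectra in the family \eqref{eq.F}}\label{tab}
\centering
\begin{tabular}{llll}
\hline
Condition & Local uniformity $\delta$ & Refs. & Reproved here in\\ \hline
$e=1$ & $2$ & \cite{XMLHZ} & Theorems \ref{thm.A} and \ref{thm.B}\\
$k=m/2$ & $2^m-2^{m/2}$ & \cite{LWZT,QSL} & Theorem \ref{thm.B}\\
$\gcd(2^k-1,2^m+1)=2^e+1$ & $2^e$ & \cite{LXXYZ} & Theorem \ref{thm.A}\\
$\gcd(2^k-1,2^m+1)=1$ & $2^{2e}-2^e$ & \cite{LXXYZ} & Theorem \ref{thm.B}\\ \hline
\end{tabular}
\end{table}

The proof in \cite{LXXYZ}, the only one we know for general $e$, has three stages. Starting from a reduction in \cite{XMLHZ}, it writes $\DDT_F(1,b)$ as the difference between the numbers of roots of two polynomials on the unit circle. It then lists the possible differences using a root count from \cite{DFHR}, and removes the spurious value $2^{2e}$ by a long computation with parametrized roots. Finally, it obtains the frequencies from the value distribution and the fourth moment of the Walsh transform.

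We replace all three stages by one calculation. Instead of fixing $b$, we fix a solution $x\notin\F_{2^m}$ and look for the other solutions with the same $b$. The elements $x$ and $x+1$ determine an $\F_{2^m}$-basis in which the graph of $F$ is the cone over the curve $(1,t,t^{2^k},t^{2^k+1})$ and the pair $(1,b)$ has two zero coordinates. The other solutions can then be read off (Theorem \ref{thm.fibre}). Since the answer is expressed in terms of $x$, the frequencies are immediate. The calculation is the same for all $k$ and $m$, and it also gives $\DDT_F(1,1)$.

The geometry behind this argument has several precedents. For $e=1$ the curve is the standard $(2^m+1)$-arc of ${\rm PG}(3,2^m)$; see Casse and Glynn \cite{CG}. The closest work is that of Wang and Zhang \cite{WZ}. They view the graph of a Niho type power function as a subset of ${\rm PG}(3,2^m)$ and show that it is an arc exactly when the function is locally-APN. From this they deduce that every such function belongs to the family of \cite{XMLHZ}; they do not treat $e>1$. The description of the arc by the unit circle appears in Ceria and Pavese \cite{CP} and in Chen, Huang and Wu \cite{CHW}, and Lemma \ref{lem.graph} below is a form of it. Moving a chord to a coordinate line, and sorting its points by a power residue class, is how the point orbits are found in \cite[Proposition 3.2]{CP} for $e=1$. Linear dependences on such twisted Veronese varieties are studied in \cite{DLP}. What we add is the exact count of Theorem \ref{thm.fibre} for every $e$, and the derivation of the spectrum from it. No result of the papers just cited is used in the proofs.

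Section \ref{prel} fixes notation and records two facts about $(2^k+1)$-th powers. Section \ref{graph} solves the differential equation, Section \ref{spec} deduces the spectrum, and Section \ref{conc} concludes.

\section{Preliminaries}\label{prel}

From now on $m$ and $k$ are positive integers, and
\[n=2m,\qquad q=2^m,\qquad Q=2^k,\qquad e=\gcd(k,m),\qquad g=\gcd(Q+1,q^2-1).\]
We always assume $\gcd(Q+1,q+1)=1$, and $F$ denotes the function \eqref{eq.F} on $\F_{q^2}$. We write $\overline z=z^q$.

\begin{defn}
For $i\ge0$, let $\omega_i$ be the number of $b\in\F_{q^2}$ with $\DDT_F(1,b)=i$. The differential spectrum $\mathbb{DS}_F$ is the list of the nonzero $\omega_i$. If two subscripts in a displayed spectrum coincide for particular parameters, the corresponding entries are to be added.
\end{defn}

The following elementary lemma is all the arithmetic we need.

\begin{lem}\label{lem.arith}
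\begin{itemize}
\item[\rm(i)] Either $\gcd(Q-1,q+1)=2^e+1$ and $g=1$, or $\gcd(Q-1,q+1)=1$ and $g=2^e+1$.
\item[\rm(ii)] Every element of $\F_{q^2}^*$ has the form $cz^{Q+1}$ with $c\in\F_q^*$ and $z\in\F_{q^2}^*$. For $z\in\F_{q^2}$, we have $z^{Q+1}\in\F_q$ if and only if $z\in\F_q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Recall that $\gcd(2^i-1,2^j-1)=2^{\gcd(i,j)}-1$. Hence $h=\gcd(Q-1,q^2-1)$ equals $2^{2e}-1$ or $2^e-1$. Since $Q-1,Q+1$ are coprime, $gh=\gcd(Q^2-1,q^2-1)=2^{2e}-1$. Since $q-1,q+1$ are coprime, $h=(2^e-1)\gcd(Q-1,q+1)$. The two values of $h$ give the two alternatives.

(ii) The group $\F_{q^2}^*/\F_q^*$ has order $q+1$, so raising to the power $Q+1$ permutes it. Surjectivity gives the first claim and injectivity the second.
\end{proof}

\section{The graph of $F$ and the differential equation}\label{graph}

We regard the graph
\[\Gamma=\{(x,F(x)):x\in\F_{q^2}\}\]
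as a subset of the four-dimensional $\F_q$-space $\F_{q^2}\times\F_{q^2}$. For $c\in\F_q^*$ and $z\in\F_{q^2}^*$, the congruence $s(Q+1)\equiv1\pmod{q+1}$ gives
\[F(cz^{Q+1})=cz^{Q+1}\left(z^{q-1}\right)^{s(Q+1)}=cz^{Q+1}z^{q-1}=cz^Q\overline z.\]
So, by Lemma \ref{lem.arith}(ii),
\begin{equation}\label{eq.graph}
\Gamma=\{cP(z):c\in\F_q,\ z\in\F_{q^2}^*\},\qquad\text{where } P(z)=z^Q\cdot(z,\overline z).
\end{equation}
Thus $P(z)$ is the product of a factor that is $\F_q$-linear in $z$ and a factor that is semilinear. As a result, $\Gamma$ looks the same from every basis of $\F_{q^2}$.

\begin{lem}\label{lem.graph}
Let $u,v$ be a basis of $\F_{q^2}$ over $\F_q$. Then
\[P(u)=u^Q(u,\overline u),\qquad u^Q(v,\overline v),\qquad v^Q(u,\overline u),\qquad P(v)=v^Q(v,\overline v)\]
form a basis of $\F_{q^2}\times\F_{q^2}$ over $\F_q$. With coordinates in this basis written in square brackets, $\Gamma$ consists of the following points:
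\begin{itemize}
\item[\rm(I)] $[c,0,0,0]$ and $[0,0,0,c]$, with $c\in\F_q$;
\item[\rm(II)] $c\,[1,t,t^Q,t^{Q+1}]$, with $c,t\in\F_q^*$.
\end{itemize}
\end{lem}

\begin{proof}
Since $v/u\notin\F_q$, we have $u\overline v\ne\overline uv$, so $(u,\overline u)$ and $(v,\overline v)$ form a basis of $\F_{q^2}\times\F_{q^2}$ over $\F_{q^2}$. Also $(v/u)^Q\notin\F_q$, so $u^Q$ and $v^Q$ form a basis of $\F_{q^2}$ over $\F_q$. The four products are therefore a basis over $\F_q$. For $t\in\F_q$,
\[P(u+tv)=\left(u^Q+t^Qv^Q\right)\big((u,\overline u)+t(v,\overline v)\big)=[1,t,t^Q,t^{Q+1}].\]
Every $z\in\F_{q^2}^*$ is an $\F_q^*$-multiple of $v$ or of some $u+tv$, and $P(cz)=c^{Q+1}P(z)$ for $c\in\F_q$. The description of $\Gamma$ now follows from \eqref{eq.graph}.
\end{proof}

We now choose the basis to suit a given solution of the differential equation.

\begin{thm}\label{thm.fibre}
Let $x\in\F_{q^2}$ and $b=F(x)+F(x+1)$. Then $b=1$ if and only if $x\in\F_q$. If $x\notin\F_q$, then
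\[\DDT_F(1,b)=\begin{cases}
2+(2^e-2)g,&\text{if $1+1/x$ is a $(Q+1)$-th power in $\F_{q^2}$},\\
2,&\text{otherwise}.
\end{cases}\]
\end{thm}

\begin{proof}
As $F$ is the identity on $\F_q$, we have $b=1$ for $x\in\F_q$. Let $x\notin\F_q$, and write
\[x=\alpha u^{Q+1},\qquad x+1=\beta v^{Q+1},\qquad \alpha,\beta\in\F_q^*,\quad u,v\in\F_{q^2}^*.\]
Since $(x+1)/x\notin\F_q$, we have $v/u\notin\F_q$, so Lemma \ref{lem.graph} applies to $u,v$. In its coordinates,
\[(1,b)=(x,F(x))+(x+1,F(x+1))=\alpha P(u)+\beta P(v)=[\alpha,0,0,\beta].\]
This point is of neither type (I) nor type (II), whereas $(1,1)\in\Gamma$. Hence $b\ne1$.

By definition, $\DDT_F(1,b)$ is the number of ordered pairs $(A,B)$ of points of $\Gamma$ with $A+B=[\alpha,0,0,\beta]$. The points $A$ and $B$ have the same second coordinate, so they have the same type.

{\bf Case 1}: both have type (I). Then $\{A,B\}=\{[\alpha,0,0,0],[0,0,0,\beta]\}$, which gives two ordered pairs.

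{\bf Case 2}: both have type (II). Then
\[A=c\,[1,t,t^Q,t^{Q+1}],\qquad B=c'\,[1,\lambda t,(\lambda t)^Q,(\lambda t)^{Q+1}]\]
for unique $c,c',t,\lambda\in\F_q^*$, and the four coordinate equations are
\[c+c'=\alpha,\qquad c=\lambda c',\qquad c=\lambda^Qc',\qquad \left(c+\lambda^{Q+1}c'\right)t^{Q+1}=\beta.\]
The elements of $\F_q$ with $\lambda^Q=\lambda$ are those of $\F_{2^e}$. So the first three equations hold exactly when
\[\lambda\in\F_{2^e}\setminus\F_2,\qquad c'=\frac{\alpha}{1+\lambda},\qquad c=\frac{\lambda\alpha}{1+\lambda}.\]
Then $c+\lambda^{Q+1}c'=(\lambda+\lambda^2)c'=\lambda\alpha$, and the fourth equation reads $\lambda t^{Q+1}=\beta/\alpha$. By Lemma \ref{lem.arith}(ii), every solution $t\in\F_{q^2}$ of this equation already lies in $\F_q^*$. Putting $z=tv/u$, we conclude that the pairs in Case 2 correspond bijectively to the solutions of
\begin{equation}\label{eq.binomial}
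\lambda z^{Q+1}=1+\frac1x,\qquad \lambda\in\F_{2^e}\setminus\F_2,\quad z\in\F_{q^2}.
\end{equation}
Each of the $2^e-2$ values of $\lambda$ is a $(Q+1)$-th power, namely that of its square root in $\F_{2^e}$. Hence for each $\lambda$ there are $g$ solutions $z$ if $1+1/x$ is a $(Q+1)$-th power, and none otherwise. Adding the two pairs of Case 1 gives the formula.
\end{proof}

\begin{remark}
The proof also produces the solutions. Taking the $\F_{q^2}$-component $c(u+tv)^{Q+1}$ of $A=cP(u+tv)$, we see that the solutions of $F(y)+F(y+1)=b$ other than $x$ and $x+1$ are
\[y=\frac{\lambda x(1+z)^{Q+1}}{1+\lambda},\]
where $(\lambda,z)$ runs through the solutions of \eqref{eq.binomial}.
\end{remark}

\section{The differential spectrum of the Niho power function $F$}\label{spec}

By Theorem \ref{thm.fibre}, $\DDT_F(1,1)=q$, and the solution sets belonging to the values $b\ne1$ partition $\F_{q^2}\setminus\F_q$. Therefore, for $i>0$,
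\begin{equation}\label{eq.count}
\#\{b\ne1:\DDT_F(1,b)=i\}=\frac1i\,\#\big\{x\in\F_{q^2}\setminus\F_q:\DDT_F\big(1,F(x)+F(x+1)\big)=i\big\}.
\end{equation}
It remains to evaluate the right side in the two cases of Lemma \ref{lem.arith}(i). The resulting statements are Theorems 3 and 4 of \cite{LXXYZ}.

\begin{thm}\label{thm.A}
Suppose that $\gcd(2^k+1,2^m+1)=1$ and $\gcd(2^k-1,2^m+1)=2^e+1$. Then
\[\mathbb{DS}_F=\left\{\omega_0=2^n-2^{n-e}+2^{m-e}-1,\ \omega_{2^e}=2^{n-e}-2^{m-e},\ \omega_{2^m}=1\right\},\]
and $F$ is locally differentially $2^e$-uniform for $m\ge2$.
\end{thm}

\begin{proof}
Here $g=1$, so every element of $\F_{q^2}$ is a $(Q+1)$-th power, and Theorem \ref{thm.fibre} gives the value $2^e$ for all $x\notin\F_q$. By \eqref{eq.count}, this value is taken at $(q^2-q)/2^e$ elements $b\ne1$, and $\DDT_F(1,b)=0$ at all other $b\ne1$. This is the stated spectrum. For $m\ge2$ we have $(q^2-q)/2^e\ge q-1>1$, so the value $2^e$ is taken at some $b\notin\F_2$.
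\end{proof}

\begin{remark}
The condition $m\ge2$ is not written in \cite{LXXYZ}, but the last assertion needs it. For $m=1$ the function is $x^3$ over $\F_4$, and $F(x)+F(x+1)=x^2+x+1$ takes no value outside $\F_2$. The spectrum is correct for all $m$.
\end{remark}

\begin{thm}\label{thm.B}
Suppose that $\gcd(2^k+1,2^m+1)=\gcd(2^k-1,2^m+1)=1$. Then $F$ is locally differentially $(2^{2e}-2^e)$-uniform, and $\mathbb{DS}_F=\{\omega_0,\,\omega_2,\,\omega_{2^{2e}-2^e},\,\omega_{2^m}=1\}$ with
\begin{gather*}
\omega_2=\frac{2^{m+e-1}(2^m-1)}{2^e+1},\qquad
\omega_{2^{2e}-2^e}=\frac{2^{m-e}(2^m-1)}{2^{2e}-1},\\
\omega_0=2^n-1-\frac{2^{m-e}\left(2^{2e-1}-2^e+1\right)(2^m-1)}{2^e-1}.
\end{gather*}
\end{thm}

\begin{proof}
Here $g=2^e+1$, so the first value in Theorem \ref{thm.fibre} is $\delta=2+(2^e-2)(2^e+1)=2^{2e}-2^e$. By Lemma \ref{lem.arith}(ii), the map $z\mapsto z^{Q+1}$, which is $g$-to-one on $\F_{q^2}^*$, preserves both $\F_q$ and its complement. Thus exactly $(q^2-q)/g$ elements of $\F_{q^2}\setminus\F_q$ are $(Q+1)$-th powers. As $x\mapsto1+1/x$ permutes $\F_{q^2}\setminus\F_q$, Theorem \ref{thm.fibre} and \eqref{eq.count} give
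\[\omega_\delta=\frac1\delta\cdot\frac{q^2-q}{2^e+1},\qquad
\omega_2=\frac12\cdot\frac{2^e(q^2-q)}{2^e+1},\qquad
\omega_0=q^2-1-\omega_2-\omega_\delta.\]
These are the stated values; for $\omega_0$, use $2^{2e-1}(2^e-1)+1=(2^e+1)(2^{2e-1}-2^e+1)$.

Finally, $g=2^e+1$ divides $Q+1$ and so is coprime to $q+1$. Hence $e\ne m$, and $m\ge2e$ because $e\mid m$. It follows that $\omega_\delta\ge2^{m-e}>1$, so the value $\delta$ is taken at some $b\notin\F_2$.
\end{proof}

\begin{example}
For $(m,k)=(6,4)$ we have $e=2$ and $g=1$. The $4032$ elements of $\F_{2^{12}}\setminus\F_{2^6}$ fall into solution sets of size $4$, so $\omega_4=1008$. For $(m,k)=(4,2)$ we have $e=2$ and $g=5$. Of the $240$ elements $x\in\F_{2^8}\setminus\F_{2^4}$, exactly $48$ make $1+1/x$ a fifth power. Hence $\omega_{12}=48/12=4$ and $\omega_2=192/2=96$. These numbers agree with the tables in \cite[Examples 1 and 2]{LXXYZ}.
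\end{example}

\section{Conclusion}\label{conc}

We have rederived the differential spectrum of the functions \eqref{eq.F} from the identity $F(cz^{Q+1})=cz^Q\overline z$ and a change of basis. One solution of the differential equation outside $\F_q$ determines all the others through the binomial equation \eqref{eq.binomial}. The three values $2$, $2^e$ and $2^{2e}-2^e$ are then instances of the single expression $2+(2^e-2)N$, where $N\in\{0,1,2^e+1\}$ is the number of $(2^k+1)$-th roots of $1+1/x$ in $\F_{q^2}$.

\end{document}
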